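\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Alt}{\mathbb{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Dis}{Dis}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{The sizes of indecomposable quandles}
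\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all integers $n$ for which there is an indecomposable quandle of
size $n$. The integers that do not occur have positive density, and they
include $2p^k$ for every prime $p>5$ and every $k$. We also classify the
indecomposable quandles of size $n$ for all $n$ in an explicit set of
square-free integers of positive density.
\end{abstract}

\maketitle

\section*{Introduction}

The colors that appear in a quandle coloring of a knot generate an
indecomposable (or connected) quandle. For this reason one would like to
classify the indecomposable quandles of each size $n$. This is Problem~5.1 in
Ohtsuki's list \cite{Ohtsuki}. The answer is known for $n\leq47$
\cite{Vlow,HSV}, for $n=p,p^2,p^3$ with $p$ prime \cite{ESG,Grana,BB}, and for
nonsimple quandles of sizes $pq$ and $4p$ \cite{Bonatto}.

The first thing to decide is whether there is any indecomposable quandle of
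size $n$. Vendramin \cite{V} settled the corresponding question for quandles of
cyclic type and for doubly transitive quandles: the sizes $n\geq3$ that occur
are the prime powers. In general, Alexander quandles provide every
$n\not\equiv2\pmod4$, but the remaining sizes behave irregularly. There are
examples of sizes $6$, $10$, $18$, $30$ and $42$, while Clauwens
\cite{Clauwens} showed that there is none of size $14$. Confirming a conjecture
of Vendramin, McCarron \cite{McCarron} excluded the sizes $2p$ with $p>5$ prime;
a second proof is in \cite{HSV}. As far as we know, no other size $n>2$ had been
excluded.

In this paper we solve the existence problem for all $n$. Call the following
integers \emph{basic}:
\begin{itemize}
\item[(a)] $m(m-1)/2$, where $m\geq3$;
\item[(b)] $m(m-1)(m-2)/3$, where $m\geq5$;
\item[(c)] $q^{r-1}(q^r-\eps)/(q-\eps)$, where $q$ is an odd prime power, $r$ is
an odd prime and $\eps=\pm1$;
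\item[(d)] $q^{k-1}(q^k+1)/2$, where $q$ is an odd prime power and $k\geq2$ is a
power of $2$.
\end{itemize}
They are the sizes of conjugacy classes of transpositions, of $3$-cycles, of
linear or unitary reflections, and of orthogonal reflections.

\begin{thm}
\label{thm:sizes}
An indecomposable quandle of size $n$ exists if and only if
$n\not\equiv2\pmod4$ or $n$ is divisible by a basic number.
\end{thm}

For example, the sizes $n\equiv2\pmod4$ that occur below $1342$ are the odd
multiples of $6$, $10$, $182$, $406$, $506$ and $946$. The sizes $6$, $24682$,
$4214$ and $1342$ show that none of the families (a)--(d) can be omitted. The
necessary condition applies in particular to the size of any conjugacy class
that generates a finite group.

\begin{cor}
\label{cor:density}
There is no indecomposable quandle of size $2p^k$ with $p>5$ prime and $k\geq0$.
The positive integers that are not the size of an indecomposable quandle have a
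natural density, which lies between $0.12$ and $2/15$.
\end{cor}

As in \cite{ESG,McCarron,V,HSV}, the starting point is that a translation of a
quandle centralizes the stabilizer of its base point. The proofs for size $2p$
go on to use lists of primitive groups of degrees $p$ and $2p$. We replace such
lists by the following theorem, whose proof uses the classification of finite
simple groups. Call a positive integer $n$ \emph{good} if $\lcm(2,n)$ is
divisible by $4$ or by a basic number.

\begin{thm}
\label{thm:simple}
Let $S$ be a finite nonabelian simple group and let $a$ be a nontrivial
automorphism of $S$. Then $|S:C_S(a)|$ is good.
\end{thm}

The same theorem leads to a complete classification for many odd sizes. Let $n$
be square-free and prime to $6$. A \emph{datum} of size $n$ consists of
\begin{itemize}
\item a divisor $m$ of $n$ and an element $t\in\Z/m$ such that $t$ and $t-1$ are
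invertible;
\item for each prime $p$ dividing $n/m$, a number $\delta_p\in\{0,1\}$ and an
element $\zeta_p\in\F_{p^2}\setminus\{1\}$ such that
$\zeta_p^m=\zeta_p^{t+1}=1$ and $\zeta_p+\zeta_p^{-1}\in\F_p$.
\end{itemize}
Two data are \emph{equivalent} if they have the same $m$, $t$ and $\delta_p$,
and there is an integer $u$ prime to $m$ such that
$\zeta'_p\in\{\zeta_p^u,\zeta_p^{-u}\}$ for all $p$. In
Section~\ref{section:squarefree} we attach an explicit quandle to each datum. It
is built from the Alexander quandle $(\Z/m,t)$ and from reflections or glide
reflections of the planes $\F_p^2$.

\begin{thm}
\label{thm:squarefree}
Let $n$ be square-free and prime to $6$. This construction is a bijection from
the equivalence classes of data of size $n$ to the isomorphism classes of
indecomposable quandles of size $n$ with solvable inner group. If $n$ is not
good, it produces all indecomposable quandles of size $n$.
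\end{thm}

When $n$ is a product of two primes, these quandles were found and classified by
Bonatto \cite{Bonatto}. The sizes covered by the earlier classifications have
density zero. In contrast, we have the following.

\begin{cor}
\label{cor:third}
Theorems~\ref{thm:sizes} and~\ref{thm:squarefree} determine all indecomposable
quandles of size $n$ for a set of integers $n$ of lower density greater than
$1/3$.
\end{cor}

Several of our examples have translations of order two, but the following
question needs more than the case $n\equiv2\pmod 4$, and we leave it open.

\begin{problem}
Determine the sizes of the indecomposable involutory quandles.
\end{problem}

Section~\ref{section:preliminaries} translates quandles into group theory and
contains a lemma on linear groups. In Section~\ref{section:sizes} we deduce
Theorem~\ref{thm:sizes} and Corollary~\ref{cor:density} from
Theorem~\ref{thm:simple}. That theorem is proved, independently, in
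Section~\ref{section:simple}. The main idea is that in a group of Lie type a
single cyclotomic factor of prime power index in a class size already supplies a
basic divisor, and that such a factor is detected by evaluating at $q=\pm1$.
Section~\ref{section:squarefree} treats square-free sizes.

\section{Preliminaries}
\label{section:preliminaries}

A \emph{quandle} is a set $X$ with an operation $\triangleright$ for which each
translation $\varphi_x\colon y\mapsto x\triangleright y$ is an automorphism of
$(X,\triangleright)$ fixing $x$. The translations generate the \emph{inner
group} $\Inn(X)$, and $X$ is \emph{indecomposable} when this group is
transitive. The subgroup $\Dis(X)=\langle\varphi_x\varphi_y^{-1}\mid x,y\in
X\rangle$ is normal in $\Inn(X)$, has cyclic quotient, and has the same orbits
as $\Inn(X)$, see \cite[\S2]{HSV}. All our quandles are finite.

By a \emph{triple} $(G,H,a)$ we mean a finite group $G$, an automorphism $a$ of
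$G$ and a subgroup $H\leq C_G(a)$ such that $G$ is equal to its normal subgroup
\[
[G,a]=\langle ga(g)^{-1}\mid g\in G\rangle.
\]
The \emph{size} of the triple is $|G:H|$. We write $Q(G,H,a)$ for the quandle on
$G/H$ given by $xH\triangleright yH=xa(x^{-1}y)H$. The next lemma goes back to
Galkin and Joyce, see \cite{Joyce} and \cite[\S\S3--4]{HSV}.

\begin{lem}
\label{lem:triples}
The quandle of a triple is indecomposable. Every indecomposable quandle $X$ is
isomorphic to the quandle of a triple with $G=\Dis(X)$. Two triples in which $H$
has trivial core give isomorphic quandles if and only if they are isomorphic.
\end{lem}

\begin{proof}
In $Q=Q(G,H,a)$ the map $\varphi_{xH}\varphi_H^{-1}$ is left multiplication by
$xa(x)^{-1}$. So $\Dis(Q)$ is the transitive group induced by $G$, and
conjugation by $\varphi_H$ induces $a$ on it. If $H$ has trivial core, this
recovers the triple from $Q$ and a base point, and the choice of base point is
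irrelevant by transitivity.

Given $X$ and $x\in X$, let $G=\Dis(X)$ and $H=G_x$, and let $a$ be conjugation
by $\varphi_x$. Since $ga(g)^{-1}=\varphi_{g(x)}\varphi_x^{-1}$, this is a
triple, and $gH\mapsto g(x)$ is an isomorphism of quandles.
\end{proof}

Direct products of triples are triples. Hence the set of sizes of indecomposable
quandles is closed under multiplication.

Let $(G,H,a)$ be a triple and put $\Gamma=G\rtimes\langle a\rangle$. Then
$[\Gamma,\Gamma]=G$, and $\Gamma$ is generated by the conjugates of $a$.
Therefore \emph{an action of $\Gamma$ is trivial as soon as $a$ acts trivially}.
If $N$ is an $a$-invariant normal subgroup of $G$, then $(G/N,HN/N,a)$ is a
triple and
\begin{equation}
\label{eq:index}
|G:H|=|G:HN|\,|N:N\cap H|.
\end{equation}
Since $N\cap H\leq C_N(a)$, the index $|N:C_N(a)|$ divides $|G:H|$.

The following lemma is a standard argument from the theory of imprimitive
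reflection groups.

\begin{lem}
\label{lem:reflection}
Let $V$ be a vector space of dimension $d$ over $\F_p$. Let $\Delta\leq\GL(V)$
be an irreducible group generated by the conjugates of an element $a$ such that
$a-1$ has rank one. Suppose that $\Delta$ has a nonscalar abelian normal
subgroup. Then $d\geq2$, and $V\otimes\overline{\F}_p$ is a direct sum of $d$
lines on which $\Delta$ induces $\Sym_d$ and $a$ induces a transposition.
\end{lem}

\begin{proof}
The field $\operatorname{End}_\Delta(V)$ acts on the line $(a-1)V$, so it is
$\F_p$, and $\Delta$ is absolutely irreducible. The given abelian normal
subgroup has order prime to $p$, because $O_p(\Delta)=1$. Thus
$V\otimes\overline{\F}_p$ is the sum of its weight spaces. There are at least
two of these. They are permuted transitively by $\Delta$, so they have a common
dimension $f$ and $a$ moves one of them. A cycle of length $j$ of $a$ on the
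weight spaces contributes at least $(j-1)f$ to the rank of $a-1$. Hence $f=1$
and $a$ induces a transposition. Finally, a transitive group generated by
transpositions is the full symmetric group.
\end{proof}

\begin{exa}
\label{exa:alexander}
If $A$ is a finite abelian group and both $t$ and $t-1$ are automorphisms of
$A$, then $(A,0,t)$ is a triple. Its quandle is the Alexander quandle $(A,t)$.
Taking $(\Z/n,-1)$ with $n$ odd, $(\F_{2^k},t)$ with $k\geq2$ and $t\ne0,1$, and
products of these, we obtain every size $n\not\equiv2\pmod4$.
\end{exa}

\begin{exa}
\label{exa:classes}
A conjugacy class that generates a finite group is an indecomposable quandle
under conjugation. If $G$ is quasisimple, $1\neq a\in\Aut(G)$ and
$H\leq C_G(a)$, then $(G,H,a)$ is a triple.
\end{exa}

\section{Proofs of Theorem~\ref{thm:sizes} and Corollary~\ref{cor:density}}
\label{section:sizes}

Note that $3$, $4$, $5$ and all basic numbers are good, and that multiples of
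good numbers are good. We begin with the constructions, all of which use
classical examples of quandles.

\begin{pro}
\label{pro:existence}
For every basic number $b$ there is an indecomposable quandle of size
$\lcm(2,b)$.
\end{pro}

\begin{proof}
We use Example~\ref{exa:classes}. In case (a), the transpositions of $\Sym_m$
give size $b$, and the reflections of the Weyl group of type $D_m$ give size
$2b$. In case (b), $b$ is even, and the $3$-cycles of $\Alt_m$ give size $b$. In
the other two cases $b$ is odd.

In case (c), let $G$ be $\SL_r(q)$ or $\SU_r(q)$ according as $\eps=1$ or $-1$,
and let $a$ be conjugation by $\operatorname{diag}(1,-1,\dots,-1)$. Then
$C_G(a)$ has index $b$ and is isomorphic to $\GL_{r-1}(q)$ or $\GU_{r-1}(q)$.
The determinant maps it onto a cyclic group of even order $q-\eps$, so it has a
subgroup $H$ of index two. The triple $(G,H,a)$ has size $2b$.

In case (d), let $G$ be the quasisimple group $\Omega^-_{2k}(q)$. It is
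transitive on the $q^{k-1}(q^k+1)$ vectors on which the quadratic form takes the
value $1$, see \cite[\S2.10]{KL}. Let $H$ be the stabilizer of such a vector,
and let $a$ be conjugation by the reflection in that vector. The triple
$(G,H,a)$ has size $2b$.
\end{proof}

\begin{lem}
\label{lem:nonsolvable}
If $(G,H,a)$ is a triple and $G$ is not solvable, then $|G:H|$ is good.
\end{lem}

\begin{proof}
By \eqref{eq:index} we may pass to a quotient and assume that $G$ has a
nonabelian minimal $a$-invariant normal subgroup $N$. Then $N\cong S^k$ with $S$
simple, and $\Gamma$ permutes the factors transitively. It suffices to show that
$|N:C_N(a)|$ is good.

If $k>1$, then $a$ has a cycle of length $j\geq2$ on the factors. The
centralizer of $a$ in the product of these $j$ factors embeds in $S$. So
$|N:C_N(a)|$ is divisible by $|S|$, and hence by $4$. If $k=1$, then $a$ acts
nontrivially on $N$ because $\Gamma$ does, and Theorem~\ref{thm:simple} applies.
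\end{proof}

\begin{pro}
\label{pro:necessity}
If a triple $(G,H,a)$ has size $n\equiv2\pmod4$, then $n$ is good.
\end{pro}

\begin{proof}
We use induction on $|G|$. By Lemma~\ref{lem:nonsolvable} we may assume that $G$
is solvable. Let $N$ be a minimal $a$-invariant normal subgroup of $G$. If
$|G:HN|$ is even, it is good by induction and we are done. So suppose that
$|G:HN|$ is odd. By \eqref{eq:index}, $N$ is an elementary abelian $2$-group and
$N\cap H$ is a hyperplane of $N$.

Assume that $a$ centralizes $N$. Then $N$ is central in $\Gamma$, so $|N|=2$ and
$HN=H\times N$. Let $\tau\colon G\to HN/H\cong N$ be the transfer. Since $N$ is
central and $|G:HN|$ is odd, $\tau$ is the identity on $N$. On the other hand,
$a$ fixes $HN$ pointwise, so $\tau\circ a=\tau$. Thus $\tau$ is trivial on
$[G,a]=G$, a contradiction.

Hence $a-1$ has rank one on $N$. The image $\Delta$ of $\Gamma$ in $\GL(N)$ is
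irreducible, solvable and nontrivial. So it has a nontrivial abelian normal
subgroup, which is nonscalar because the field is $\F_2$. We apply
Lemma~\ref{lem:reflection} with $d=\dim N$. If $d\geq3$, the number of
conjugates of $a$ in $\Delta$ is a multiple of $d(d-1)/2$. If $d=2$, then
$\Delta=\GL_2(2)$ and this number is $3$. These conjugates form a single
$G$-orbit, and $H$ fixes $a$. Therefore their number divides $n$, and $n$ is
good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sizes}]
By Example~\ref{exa:alexander} we may assume that $n\equiv2\pmod4$. If a basic
number $b$ divides $n$, then $n$ is an odd multiple of $\lcm(2,b)$. In this case
we multiply the quandle of Proposition~\ref{pro:existence} by an indecomposable
quandle of odd size. Conversely, if there is an indecomposable quandle of size
$n$, then $n$ is good by Lemma~\ref{lem:triples} and
Proposition~\ref{pro:necessity}. For $n\equiv2\pmod4$ this says that $n$ has a
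basic divisor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Let $b$ be a basic number that is not divisible by $4$ and has at most one odd
prime divisor. Numbers of types (c) and (d) are products of two coprime odd
integers greater than $1$. In type (b) we would have $m\equiv3\pmod4$ and
$m\geq7$. Then $m$, $(m-1)/2$ and $m-2$ are pairwise coprime odd integers greater
than $1$, and two of them divide $b$. So $b$ is of type (a), and the even one of
$m$ and $m-1$ is $2$ or $4$. Thus $b\in\{3,6,10\}$, which proves the first
claim.

Let $B$ be the set of odd parts of the basic numbers that are prime to $15$ and
not divisible by $4$. By Theorem~\ref{thm:sizes}, the missing sizes are the
numbers $2n$ such that $n$ is prime to $30$ and has no divisor in $B$. We claim
that
\begin{equation}
\label{eq:sum}
\sum_{b\in B}\frac1b<\frac1{10}.
\end{equation}
In type (a), either $m\in\{14,23,29\}$, or $m\geq38$ and $m\equiv2\pmod3$. The
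contribution is at most
\[
\frac1{91}+\frac1{253}+\frac1{203}+\sum_{m=38,41,\dots}\frac4{m(m-3)}<0.06,
\]
the last sum being $4/105$. In type (b) we have $m\geq23$, and the contribution
is at most $\sum_{m\geq23}6/(m(m-1)(m-2))=1/154<0.01$. In types (c) and (d) we
have $q\geq7$. These numbers exceed $q^{2r-2}/2$ and $q^{2k-1}/2$ respectively,
so each $q$ contributes less than $3q^{-3}$. Summing over odd $q\geq7$ gives
less than $0.03$. This proves \eqref{eq:sum}.

If $B$ is replaced by a finite subset, the resulting set of integers is
periodic. The upper density of the error is at most the corresponding tail of
the series \eqref{eq:sum}. Hence the density exists. The numbers $2n$ with $n$
prime to $30$ have density $2/15$, and by \eqref{eq:sum} less than a tenth of
them are removed.
\end{proof}

\section{Proof of Theorem~\ref{thm:simple}}
\label{section:simple}

Put $\kappa=|S:C_S(a)|$. Replacing $a$ by a power replaces $\kappa$ by a
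divisor. So we assume throughout this section that $a$ has prime order $r$.

\begin{lem}
\label{lem:easy}
The number $\kappa$ is good if $S$ is an alternating group, a sporadic group,
the Tits group, or one of the simple groups ${}^2B_2(q)$, ${}^2G_2(q)$,
${}^2F_4(q)$.
\end{lem}

\begin{proof}
If $S=\Alt_6$, then $\kappa>2$ divides $360$, so it is divisible by $3$, $4$ or
$5$. Let $S=\Alt_m$ with $m\neq6$, so that $a\in\Sym_m$ is a product of $k$
disjoint $r$-cycles. If $rk\leq3$, then $\kappa$ is a basic number of type (a) or
(b). In general, $\kappa$ or $2\kappa$ is equal to $\binom{m}{rk}$ times the
product of the integers in $[1,rk]$ that are not divisible by $r$. For $rk\geq4$
this product is divisible by $3$ or $5$.

For the sporadic groups and the Tits group, the centralizer orders in
\cite{ATLAS} show that $\kappa$ is divisible by $3$, $4$ or $5$, except for the
classes $2A$ of $J_1$ and $J_4$. For $J_1$ we have $\kappa=1463$ and
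$2\kappa=77\cdot76/2$. For $J_4$ we have
$\kappa=11^2\cdot23\cdot29\cdot31\cdot37\cdot43$, a multiple of $23\cdot22/2$.

In the Suzuki and Ree groups every maximal subgroup has good index, by the lists
in \cite[Chapter~4]{Wilson}. Indeed, the indices of the maximal parabolic
subgroups of ${}^2B_2(q)$, ${}^2G_2(q)$ and ${}^2F_4(q)$ are divisible by
$q^2+1$, $q^3+1$ and $q^3+1$, and hence by $5$, $4$ and $3$, respectively. The
indices of the other maximal subgroups are divisible by $4$, $3$ and $4$,
respectively.
\end{proof}

From now on $S$ is a group of Lie type not covered by Lemma~\ref{lem:easy}. We
regard $\PSL_3(2)$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(7)$, $\SU_3(3)$ and
$\PSL_2(8)$. Then $S=\bG^F/\bZ^F$, where $\bG$ is a simply connected simple
algebraic group in characteristic $p$ with center $\bZ$, and $F$ is the
Frobenius map of an $\F_q$-structure on $\bG$. Put $\eps=-1$ in types ${}^2A$
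and ${}^2E_6$, and $\eps=1$ otherwise. We use the following standard facts.

\begin{enumerate}
\item[(F1)] The group $\bZ$ has order prime to $p$. It is cyclic except in type
$D_l$ with $l$ even and $p$ odd, where it is a Klein four-group. Every odd prime
divisor of $|\bZ^F|$ divides $q-\eps$.

\item[(F2)] The automorphism $a$ is a field, graph-field, graph or
inner-diagonal automorphism. In the first two cases, a conjugate of a generator
of $\langle a\rangle$ is induced by a Steinberg endomorphism $F_0$ with
$F_0^r=F$. In the third case, $a$ is induced by an algebraic automorphism of
$\bG$ of order $r$ that commutes with $F$ and acts nontrivially on the Dynkin
diagram. In the last case, $a$ is conjugation by a unipotent element of $\bG^F$
if $r=p$, and by a semisimple element of $\bG$ if $r\neq p$. See
\cite[\S2.5 and Prop.~4.9.1]{GLS}.

\item[(F3)] The fixed points of a semisimple automorphism of a simply connected
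semisimple group form a connected reductive group \cite[Thm.~8.1]{Steinberg}.

\item[(F4)] A connected reductive $F$-stable subgroup $\bM$ of rank $l$ has
\[
|\bM^F|=q^{\nu}\prod_{i=1}^l(q^{e_i}-\eta_i).
\]
Here the $\eta_i$ are roots of unity, and the $e_i$ are the degrees of the Weyl
group of $\bM$. Their product is the order of this Weyl group, and
$\nu=\sum(e_i-1)$ is the number of positive roots. Replacing $F$ by $F^j$
replaces $q$ and $\eta_i$ by their $j$-th powers. For $\bM=\bG$ one of the
factors is $q^2-1$. See \cite[\S2.9]{Carter}.
\end{enumerate}

By (F2), $a$ acts on $\bG^F$. The map $g\mapsto g^{-1}a(g)$ is a homomorphism
from the preimage of $C_S(a)$ in $\bG^F$ to $\bZ^F$, with kernel $C_{\bG^F}(a)$.
Let $A$ be its image and put $c=|A|$. Then
\begin{equation}
\label{eq:c}
c\kappa=|\bG^F:C_{\bG^F}(a)|,\qquad c\ \text{divides}\ |\bZ^F|.
\end{equation}

\begin{lem}
\label{lem:field}
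If $a$ is a field or graph-field automorphism, then $\kappa$ is good.
\end{lem}

\begin{proof}
We may assume that $c\kappa=|\bG^F:\bG^{F_0}|$. The $p$-part of $\kappa$ is then
$|\bG^{F_0}|_p^{r-1}$. So $3\mid\kappa$ if $p=3$. If $p=2$, then $4\mid\kappa$
unless $r=2$ and $\bG^{F_0}=\SL_2(2)$, which is the excluded case
$S\cong\Alt_5$.

Let $p\geq5$. Then $F_0$ is the Frobenius map of an $\F_{q_0}$-structure, where
$q=q_0^r$. Apply (F4) to $F_0$ and to $F=F_0^r$. The quotient of corresponding
factors is an algebraic integer. Hence $c\kappa$ is divisible by
\[
q_0^{r-1}(q_0^{2r}-1)/(q_0^2-1).
\]
This is a multiple of the odd basic number
\[
b=\begin{cases}
q_0(q_0^2+1)/2&\text{if }r=2,\\
q_0^{r-1}(q_0^r+\eps)/(q_0+\eps)&\text{if }r>2.
\end{cases}
\]
If $r=2$, then $\eps=1$, since $F=F_0^2$. So in both cases every prime divisor
of $b$ is odd and divides $q(q+\eps)$. By (F1), $b$ is prime to $c$, and thus
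$b\mid\kappa$.
\end{proof}

\begin{lem}
\label{lem:graph}
If $a$ is a graph automorphism, then $\kappa$ is good.
\end{lem}

\begin{proof}
Suppose first that $r=p$, so that $p\in\{2,3\}$. Choose an $a$-invariant Sylow
$p$-subgroup $P$ of $\bG^F$ containing a Sylow $p$-subgroup of $C_{\bG^F}(a)$.
The $p$-part of $\kappa$ is $|P:C_P(a)|$. We have $P=\bU^F$, where $\bU$ is the
unipotent radical of a Borel subgroup stable under $F$ and $a$.

Let $\bU_i$ be the product of the root subgroups of height at least $i$. Then
$V_i=\bU_i/\bU_{i+1}$ is a vector space defined over $\F_q$, with a basis indexed
by the roots of height $i$, and $V_i^F=\bU_i^F/\bU_{i+1}^F$. On $V_i$ the
automorphism $a$ acts by a monomial matrix, whose permutation is given by the
symmetry of the diagram. Therefore
\[
|P:C_P(a)|\geq\prod_i|V_i^F:C_{V_i^F}(a)|\geq q^h,
\]
where $h\geq1$ is the number of nontrivial orbits of the symmetry on the positive
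roots. We have $h\geq2$ except in type $A_2$, and there $q\neq2$. So $3$ or $4$
divides $\kappa$.

Now let $r\neq p$. By (F3), $\bM=C_\bG(a)$ is connected, and
$c\kappa=|\bG^F:\bM^F|$. The possibilities for $\bM$ are listed in
\cite[\S\S4.3, 4.5, 4.7]{GLS}, and we go through them. In the first three cases
$r=2$ and $q$ is odd.

\emph{Type $A_{d-1}$, $d\geq3$.} Here $\bM$ is $\mathrm{Sp}_d$ or
$\mathrm{SO}_d$. The $p'$-part of $|\bM^F|$ divides
$\prod_{1\leq i\leq d/2}(q^{2i}-1)$, and $\bM$ has at least two positive roots
fewer than $\bG$. So $q^2(q^3-\eps)$ divides $c\kappa$. Since $c\mid q-\eps$, the
basic number $q^2(q^3-\eps)/(q-\eps)$ divides $\kappa$.

\emph{Type $D_l$, $l\geq4$, $r=2$.} We have
$|\bG^F|=q^{l(l-1)}(q^l-\eta)\prod_{i=1}^{l-1}(q^{2i}-1)$ with $\eta=\pm1$, and
$\bM$ has type $B_jB_{l-1-j}$ with $0\le j\leq l-1$. Whether or not $F$
interchanges the two factors, $|\bM^F|$ divides
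$q^{(l-1)^2}\prod_{i=1}^{l-1}(q^{2i}-1)$. So $q^{l-1}(q^l-\eta)$ divides
$c\kappa$. Since $c\mid4$, it is enough to find an odd basic divisor of this
number. If $l$ has an odd prime divisor $\ell$, take
$Q^{\ell-1}(Q^\ell-\eta)/(Q-\eta)$ with $Q=q^{l/\ell}$. If $l$ is a power of
$2$, take $q(q^2+1)/2$ for $\eta=1$ and $q^{l-1}(q^l+1)/2$ for $\eta=-1$.

\emph{Type $E_6$.} Here $\bM$ has type $F_4$ or $C_4$, so
$(q^5-\eps)(q^9-\eps)$ divides $c\kappa$. Since $c\mid3$, we get $4\mid\kappa$.

\emph{Type $D_4$, $r=3$.} Here $\bM$ has type $G_2$ or $A_2$, so $|\bM^F|$
divides $|G_2(q)|$. Thus $(q^4-1)^2$ or $q^8+q^4+1$ divides $c\kappa$. Since
$p\neq3$ and $c\mid4$, we get $3\mid\kappa$.
\end{proof}

\begin{lem}
\label{lem:unipotent}
If $a$ is conjugation by a unipotent element $u\in\bG^F$, then $\kappa$ is
divisible by $4$ when $p$ is odd, and by $3$ when $p=2$.
\end{lem}

\begin{proof}
Here $c=1$, since $uz$ is not unipotent for $1\neq z\in\bZ$. Let $\ell=2$ if $p$
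is odd and $\ell=3$ if $p=2$. Let $D$ be a Sylow $\ell$-subgroup of
$C_{\bG^F}(u)$, with chief series $1=D_0<\dots<D_h=D$. Put $\bL_0=\bG$, and let
$\bL_i$ be the derived group of $C_{\bL_{i-1}}(D_i)^\circ$. Each $\bL_i$ is
connected, stable under $F$ and $D$, and centralized by $D_i$.

We claim that $\bL_i$ is semisimple and contains $u$. Assume this for
$\bL_{i-1}$. The group $D_i$ acts on $\bL_{i-1}$ through a cyclic group of order
prime to $p$. Lift this action to the simply connected cover. The unique
unipotent lift of $u$ is fixed. So, by (F3), $C_{\bL_{i-1}}(D_i)^\circ$ is
reductive and contains $u$. The unipotent elements of a connected reductive
group lie in its derived group, and the claim follows.

Thus $\bL=\bL_h$ is a nontrivial semisimple group defined over $\F_q$ and
centralized by $D$. The group $\bL^F$ contains $\SL_2(q^j)$ or $\PSL_2(q^j)$ for
some $j\geq1$, and $D\cap\bL^F$ is central in $\bL^F$. Hence $|D\bL^F:D|$ is
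divisible by $|\PSL_2(q^j)|$. The $\ell$-part of this last number therefore
divides $|\bG^F:D|_\ell$, which is the $\ell$-part of $\kappa$.
\end{proof}

It remains to treat semisimple elements. We do this without listing their
centralizers. The substitution $q\mapsto\eps q$ used below is the familiar
Ennola duality.

\begin{lem}
\label{lem:semisimple}
If $a$ is conjugation by a semisimple element $s\in\bG$, then $\kappa$ is good.
\end{lem}

\begin{proof}
The group $\bM=C_\bG(s)$ is $F$-stable, and it is connected reductive by (F3).
Fix a maximal torus containing $s$, and let $W$ and $W_\bM$ be the Weyl groups
of $\bG$ and $\bM$. Let $k\geq1$ be the number of positive roots $\alpha$ with
$\alpha(s)\neq1$, and put $w=|W:W_\bM|>1$. By \eqref{eq:c} and (F4),
\begin{equation}
\label{eq:f}
c\kappa=q^kf(q),\qquad
f(x)=\frac{\prod_{i=1}^l(x^{d_i}-\eps_i)}{\prod_{i=1}^l(x^{e_i}-\eta_i)},
\end{equation}
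where the numerator comes from $\bG$ and the denominator from $\bM$. In
particular, $\prod d_i/\prod e_i=w$ and $\sum d_i-\sum e_i=k$.

If $l\geq2$, then $k\geq2$. Indeed, take a simple root $\alpha$ with
$\alpha(s)\neq1$ and an adjacent simple root $\beta$; then one of $\beta$ and
$\alpha+\beta$ is nontrivial on $s$. If $l=1$, then $q\geq4$. So $4\mid\kappa$
when $p=2$, and we assume from now on that $p$ is odd.

\emph{Step 1: $c\in\{1,r,4\}$, and $c\leq2$ if $w$ is prime.} Since $a$ has
order $r$ and fixes $\bZ$, the exponent of $A$ divides $r$. The first assertion
follows from (F1). For $z\in A$, the elements $s$ and $sz$ are conjugate in
$\bG$, and hence under $W$. Let $W_1=\{v\in W\mid v(s)\in s\bZ\}$. The
homomorphism $W_1\to\bZ$, $v\mapsto s^{-1}v(s)$, has kernel $W_\bM$, and its
image contains $A$. If $w$ is prime and $c>1$, it follows that $W_1=W$ and that
$W$ has a quotient of prime order $c$. As $W$ is generated by involutions,
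$c=2$.

\emph{Step 2: cyclotomic factors.} There are infinitely many $j$ for which
$\eps_i^j=\eps_i$ and $\eta_i^j=\eta_i$ for all $i$. For these $j$, applying (F4)
to $F^j$ shows that the numerator of $f$, its denominator and $f$ itself take
integer values at $q^j$. Hence all three are polynomials with rational
coefficients. They are monic and their zeros are roots of unity, so they are
products of cyclotomic polynomials $\Phi_e$. The same is true of
$g(x)=\eps^kf(\eps x)$. Since $\deg g=k$, we obtain
\begin{equation}
\label{eq:product}
c\kappa=\prod_{\Phi_e}b_e,\qquad b_e=q^{\deg\Phi_e}\,|\Phi_e(\eps q)|,
\end{equation}
where $\Phi_e$ runs over the irreducible factors of $g$, with multiplicity.

Call $\Phi_e$ \emph{primary} if $e=1$ or $e$ is a prime power. If $e=2^j$ with
$j\geq0$, then $b_e=Q(Q\pm1)$ for a power $Q\geq3$ of $q$, so $b_e$ is twice a
basic number. If $e=\ell^j$ with $\ell$ an odd prime and $j\geq1$, then
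\[
b_e=Q^{\ell-1}(Q^\ell-\eps)/(Q-\eps),\qquad Q=q^{e/\ell},
\]
which is an odd basic number.

It follows that $\kappa$ is good if $g$ has a primary factor and $c\leq2$. It is
also good if $g$ has two primary factors $\Phi_e,\Phi_{e'}$, counted with
multiplicity. To see this, use \eqref{eq:product}. If $c$ is $1$ or a prime, then
$b_e$ or $b_{e'}$ divides $\kappa$. If $c=4$, then either one of $b_e,b_{e'}$ is
odd and divides $\kappa$, or $(b_e/2)(b_{e'}/2)$ divides $\kappa$.

\emph{Step 3: existence of primary factors.} Recall that for $e>1$ we have
$\Phi_e(1)=\ell$ if $e$ is a power of a prime $\ell$, and $\Phi_e(1)=1$
otherwise.

Suppose first that $S$ is not of type ${}^2D_l$ ($l\geq4$) or ${}^3D_4$. Then
$\eps_i=\eps^{d_i}$, so
\[
g(x)=\frac{\prod_i(x^{d_i}-1)}{\prod_i(x^{e_i}-\theta_i)},
\]
where the $\theta_i$ are roots of unity with product $\pm1$. The multiplicity
$\mu$ of $\Phi_1$ in $g$ is the number of $i$ with $\theta_i\neq1$. If $\mu=0$,
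then $g(1)=w$. If $\mu=1$, then the exceptional $\theta_j$ is $-1$, and
$g(x)/(x-1)$ takes the value $we_j/2$ at $1$. In these two cases, and obviously
when $\mu\geq2$, the polynomial $g$ has a primary factor, and it has two unless
$w$ is prime. Steps 1 and 2 show that $\kappa$ is good.

In type ${}^2D_l$ the group $\bZ^F$ is a cyclic $2$-group, so $c\leq2$, and we
need one primary factor of $g=f$. Suppose that there is none, so that $f(1)=1$.
The numerator in \eqref{eq:f} is $(x^l+1)\prod_{i=1}^{l-1}(x^{2i}-1)$. So exactly
one $\eta_j$ differs from $1$, it is equal to $-1$, and $f(1)=we_j/l$. But a
proper reflection subgroup of $W$ lies in one of type $A_{l-1}$ or $D_iD_{l-i}$
with $0<i<l$. These have index $2^{l-1}$ and $2\binom li$. Thus $w>l$ and
$f(1)>1$, a contradiction.

In type ${}^3D_4$ we have $c=1$, and the factors of $f$ are among
$\Phi_1,\Phi_2,\Phi_3,\Phi_6,\Phi_{12}$. The first three are primary. The numbers
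$b_6$ and $b_{12}$ are the basic numbers $Q^2(Q^3+1)/(Q+1)$ with $Q=q$ and
$Q=q^2$. Since $f\neq1$, we are done by \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By the classification of finite simple groups and (F2), every pair $(S,a)$ with
$a$ of prime order is covered by one of
Lemmas~\ref{lem:easy}--\ref{lem:semisimple}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:squarefree} and Corollary~\ref{cor:third}}
\label{section:squarefree}

Let $n$ be square-free and prime to $6$, and fix a datum of size $n$. For each
prime $p$ dividing $n/m$, consider the operators
\[
\rho_p=\begin{pmatrix}0&-1\\1&\zeta_p+\zeta_p^{-1}\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
on $V_p=\F_p^2$. The eigenvalues $\zeta_p^{\pm1}$ of $\rho_p$ are distinct, and
$\sigma\rho_p\sigma=\rho_p^{-1}=\rho_p^t$. So $\langle\rho_p,\sigma\rangle$ is an
absolutely irreducible dihedral group. Put
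\[
V=\bigoplus_{p\mid n/m}V_p,\qquad G=V\rtimes\langle z\rangle,\qquad
H=C_V(\sigma),
\]
where $z$ has order $m$ and acts on $V_p$ as $\rho_p$. Let $s$ be the
automorphism of $G$ that acts as $\sigma$ on each $V_p$ and sends $z$ to $z^t$.
Let $v\in V$ have components $v_p=(\delta_p,\delta_p)$, and define
$a(g)=vs(g)v^{-1}$.

By irreducibility, $[G,a]$ contains each $V_p$ and $H$ has trivial core. Since
$t-1$ is invertible, $[G,a]=G$. Thus $(G,H,a)$ is a triple of size $n$. We call
it, and any triple isomorphic to it, \emph{standard}. The quandle attached to
the datum is $Q(G,H,a)$. Note that $[G,G]=V$, that the Sylow subgroups of $G$
are abelian, and that $|G|$ and $n$ have the same prime divisors.

We shall use the following normal form. Let $p$ be odd and
$\rho,\sigma'\in\GL_2(p)$. Suppose that $\rho\neq1$ has order prime to $2p$, and
that $\sigma'$ has eigenvalues $1,-1$ and inverts $\rho$. Then $\rho$ has
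eigenvalues $\zeta_p^{\pm1}$ for some $\zeta_p\neq1$, and these determine the
representation of the dihedral group. So $(\rho,\sigma')=(\rho_p,\sigma)$ in a
suitable basis. By rescaling the basis, we can also make a given fixed vector of
$\sigma'$ equal to $(0,0)$ or $(1,1)$.

\begin{lem}
\label{lem:isomorphism}
Two data give isomorphic triples if and only if they are equivalent.
\end{lem}

\begin{proof}
The group $G/[G,G]$ and the action of $a$ on it determine $m$ and $t$. A
generator of this group has eigenvalues $\zeta_p^{\pm u}$ on $V_p$, with $u$
prime to $m$ and independent of $p$. On
$G/O_{p'}(G)\cong V_p\rtimes\langle\rho_p\rangle$ the automorphism $a^2$ is
conjugation by $2v_p$, so it is trivial exactly when $\delta_p=0$. Hence
isomorphic triples come from equivalent data. For the converse, replace $z$ by
$z^u$ and put each pair $(\rho_p^u,\sigma)$ in normal form.
\end{proof}

\begin{pro}
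\label{pro:standard}
Let $(G,H,a)$ be a triple whose size $n$ is square-free and prime to $6$. If $G$
is solvable, then the triple is standard.
\end{pro}

\begin{proof}
We use induction on $|G|$, the case $G=1$ being clear. Let $N$ be a minimal
$a$-invariant normal subgroup of $G$. It is an elementary abelian $p$-group. By
induction, $(G/N,HN/N,a)$ is standard. We use the notation $m,t,z,V$ for this
quotient.

Suppose that $a$ centralizes $N$. Then $N$ is central of order $p$. As
$G=[G,a]$, the map $a-1$ is bijective on $G/[G,G]$, so $N\leq[G,G]$. Let $P$ be a
Sylow $p$-subgroup of $G$. The transfer $G\to P/[P,P]$ is trivial on $N$, and it
raises the elements of $N$ to the power $|G:P|$. So $N\leq[P,P]$, and $P/N$ is
not cyclic. Hence $p$ is odd, $P/N=V_p$ and $N=[P,P]$. The commutator map now
shows that $a$ acts on $N$ as $\det\sigma=-1$, a contradiction.

So $a$ acts nontrivially on $N$. By \eqref{eq:index}, $N\cap H$ is a hyperplane
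of $N$, and thus $a-1$ has rank one on $N$. The quotient triple has size $n/p$,
so $|G/N|$ is prime to $6p$. By the Schur--Zassenhaus theorem, $G=N\rtimes K$,
and all complements $K$ are conjugate under $N$. Let $\Delta$ and
$R=[\Delta,\Delta]$ be the images of $\Gamma$ and $G$ in $\GL(N)$.

If $\dim N=1$, then $R=1$. So $G=N\times K$, the subgroup $K$ is $a$-invariant
and contains $H$, and $a$ acts on $N$ by a scalar different from $0$ and $1$.
This triple is standard, with $mp$ in place of $m$.

Let $d=\dim N>1$. Then $R$ is not scalar, as otherwise the line $(a-1)N$ would
be $\Delta$-invariant. The group $R$ is solvable with abelian Sylow subgroups.
Hence its Fitting subgroup is abelian and contains its own centralizer in $R$,
so it is not scalar either. By Lemma~\ref{lem:reflection}, $R$ maps onto
$\Alt_d$. Since $3\nmid|R|$, we have $d=2$.

Thus $R$ preserves two lines of $N\otimes\overline{\F}_p$, and $a$ interchanges
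them. Since $R$ has determinant $1$, it is cyclic and is inverted by $a$. It is
therefore generated by the image $\rho\neq1$ of $z$, and $\rho^m=\rho^{t+1}=1$.
On $N$ the operator $a$ has trace zero and an eigenvalue $1$, so its eigenvalues
are $1$ and $-1$.

Write $a(K)=yKy^{-1}$ with $y\in N$. Replacing $K$ by $xKx^{-1}$ with $x\in N$
replaces $y$ by $y+(a-1)x$. Since $N=C_N(a)\oplus(a-1)N$, we may assume that
$a(y)=y$. Then $g\mapsto y^{-1}a(g)y$ preserves $K$. It acts on $N$ as $a$ does,
and on $K\cong G/N$ as the automorphism of the standard quotient.

Identify $V$ with $[K,K]$. It centralizes $N$ because $R$ is abelian. Since
$HN/N\leq V$, we have $H\leq N\times V$. The two factors have coprime orders, so
$H=C_N(a)\times C_V(\sigma)$. Finally, put $\rho$, $a|_N$ and $y$ in normal form.
This exhibits $(G,H,a)$ as a standard triple with $V_p=N$ and $v_p=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:squarefree}]
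The group $\Inn(X)$ is solvable if and only if $\Dis(X)$ is solvable. So the
bijection follows from Lemma~\ref{lem:triples}, Lemma~\ref{lem:isomorphism} and
Proposition~\ref{pro:standard}. If $n$ is not good, then $\Dis(X)$ is solvable
for every indecomposable quandle $X$ of size $n$, by
Lemma~\ref{lem:nonsolvable}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:third}]
The odd integers that are not good are those that are prime to $30$ and have no
divisor in the set $B$ of \eqref{eq:sum}. The sum of $p^{-2}$ over the primes
$p\geq7$ is less than $0.06$. So the square-free ones among these integers have
lower density at least $\frac4{15}(1-0.1-0.06)=0.224$, and
Theorem~\ref{thm:squarefree} covers all of them. By
Corollary~\ref{cor:density}, the even integers excluded by
Theorem~\ref{thm:sizes} add at least $0.12$.
\end{proof}

\end{document}
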